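\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Koszul filtrations and Donaldson--Thomas invariants}
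\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Feigin and Reineke attached to a symmetric quiver $Q$ a quadratic algebra $\cA_Q$, and showed that the motivic Donaldson--Thomas invariants of $Q$ are the graded dimensions of the kernel of an operator $\partial_t$ on its Koszul dual Lie superalgebra. We give a short elementary proof of this theorem. It rests on one family of short exact sequences of cyclic $\cA_Q$-modules, obtained by setting a variable of a symmetric polynomial equal to zero. Applying $\Tor$ to these sequences shows that $\cA_Q$ is Koszul, and taking their Poincar\'e series shows that the invariants are Laurent polynomials. No vertex algebras, cohomological Hall algebras, Gr\"obner bases or quiver diagonalization are used.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Soibelman \cite{KS} defined the motivic Donaldson--Thomas (DT) invariants $\DT_\bd(q)$ of a symmetric quiver $Q$ by factorizing an explicit $q$-hypergeometric series $A_Q(x,q)$. The definition produces rational functions, and it is a theorem of Efimov \cite{Ef} that they are Laurent polynomials with non-negative integer coefficients. Further proofs and interpretations come from quiver varieties \cite{HLV}, intersection cohomology \cite{MR}, and vertex algebras \cite{DM,JKL}; see \cite{Re} for a survey.

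In \cite{DFR}, Dotsenko, Feigin and Reineke explained positivity through Koszul duality. They introduced a supercommutative quadratic algebra $\cA_Q$ whose Poincar\'e series is a rescaling of $A_Q(x,q)$, and located the DT invariants inside its Koszul dual Lie superalgebra $\fg_Q$. The purpose of this paper is to give a simple proof of their main result, which we now state. Here $\Diff_1$ is the Weyl algebra over $\bQ$ with generators $t,\partial_t$ and the relation $[\partial_t,t]=1$.

\begin{ithm}[\cite{DFR}]
For every symmetric quiver $Q$, the algebra $\Diff_1$ acts on $\fg_Q$ in such a way that $\Ker(\partial_t)$ is a Lie subalgebra and $\fg_Q=\bQ[t]\otimes\Ker(\partial_t)$. For every dimension vector $\bd$,
\[
\DT_\bd(q)=\sum_{n\ge0}\dim(\Ker(\partial_t)_{\bd,n})\,q^{\frac12n-1}\in\bZ_{\ge0}[q^{\pm\frac12}].
\]
\end{ithm}

There are two difficulties in this theorem. The first is to compute the Poincar\'e series of $\fg_Q$, an algebra known only by generators and relations. In \cite{DFR}, this is done by identifying $\fg_Q$ with a half of the coefficient algebra of a free vertex Lie algebra \cite{Ro}, invoking the description of modules over the cohomological Hall algebra found in \cite{DM}, and passing to a limit. The second is to show that $\Ker(\partial_t)_\bd$ is finite-dimensional, for which \cite{DFR} uses Gr\"obner--Shirshov bases and super-Lyndon--Shirshov words. The first difficulty is also resolved by the following result, conjectured in \cite{DFR} and established by Dotsenko, Feigin, Kucharski and Reineke. We reprove it on the way.

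\begin{ithm}[\cite{DFKR}]
For every symmetric quiver $Q$, the algebra $\cA_Q$ is Koszul.
\end{ithm}

The proof in \cite{DFKR} lifts the linking and unlinking of quivers to filtrations and differentials on algebras, iterates unlinking to reach an infinite diagonal quiver, and uses spectral sequences to reduce to the one-vertex case, which had been treated by Gr\"obner bases.

We deal with both difficulties by a single observation. The algebra $\cA_Q$ has generators $a_{i,k}$, where $i$ is a vertex and $k\ge0$. Given non-negative integers $\bw=(\bw_i)$, let $N_\bw$ be the quotient of $\cA_Q$ by the generators $a_{i,k}$ with $k<\bw_i$. Then multiplication by the first surviving generator at a vertex $i$ gives an exact sequence
\[
0\longrightarrow N_{\bw+\bbm_i}\xrightarrow{\ a_{i,\bw_i}\ }N_\bw\longrightarrow N_{\bw+\alpha_i}\longrightarrow0,
\]
where $\alpha_i$ is the $i$-th basis vector and $\bbm_i$ is the $i$-th row of the adjacency matrix of $Q$. Since all three terms belong to the same family, one can argue by induction. An induction on $\Tor$ groups proves Koszulness, and an induction on coefficients of Poincar\'e series proves finite-dimensionality.

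Let us indicate where the ingredients come from. The description of dual spaces by symmetric polynomials goes back to Feigin and Stoyanovsky \cite{FS}, and is used for $\cA_Q$ in \cite{DFR}. Exact sequences of this shape are familiar in the theory of principal subspaces: for the two-loop quiver, ours is the sequence behind the Rogers--Ramanujan recursion in the work of Capparelli, Lepowsky and Milas \cite{CLM}. See \cite{CaLM,MP} for other lattices, and \cite{BGK} for a truncated version. The induction on $\Tor$ is the method of Koszul filtrations of Conca, Trung and Valla \cite{CTV}, extended to noncommutative algebras in \cite{Pi}. The Weyl algebra action, and the final use of positivity to remove a factor $1+q+\dots+q^{|\bd|-1}$, are ideas of \cite{DFR}. What we have not found in the literature is that these sequences form a Koszul filtration of $\cA_Q$, and that they suffice to prove the whole theorem. None of the results just cited is assumed below: we use only elementary homological algebra, the fundamental theorem on symmetric polynomials, and the Poincar\'e--Birkhoff--Witt theorem.

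\subsection*{Structure of the paper}
Section \ref{sec:rec} fixes conventions. In Section \ref{sec:alg}, we construct the exact sequences. In Section \ref{sec:dual}, we deduce that $\cA_Q$ is Koszul and describe $\fg_Q$. Section \ref{sec:dt} contains the Weyl algebra action and the proof of the main theorem. References to numbered statements of \cite{DFR} are to its arXiv version of November 2021.

\section{Recollections}\label{sec:rec}

The ground field is $\bQ$. We fix a finite quiver $Q$ with a totally ordered vertex set $Q_0$, write $m_{i,j}$ for the number of arrows $i\to j$, and assume that $m_{i,j}=m_{j,i}$. Let $L=\bZ^{Q_0}$ have the standard basis $\alpha_i$, and let $L_+=\bZ_{\ge0}^{Q_0}$. For $\bd,\bw\in L_+$ we put
\[
|\bd|=\sum_i\bd_i,\qquad \bw\cdot\bd=\sum_i\bw_i\bd_i,\qquad
\chi(\bd,\bd)=\bd\cdot\bd-\sum_{i,j}m_{i,j}\bd_i\bd_j,\qquad
\bbm_i=\sum_jm_{i,j}\alpha_j .
\]

\subsection{Graded vector spaces and Poincar\'e series}

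Our vector spaces are graded, $V=\bigoplus_{\bd\in L_+,\,n\in\bZ}V_{\bd,n}$, with finite-dimensional components. We call $|\bd|$ the \emph{weight} and $n$ the \emph{homological degree}. The parity of $n$ governs the Koszul sign rule, in particular in the symmetric algebra $S(V)$ and in Lie brackets. The graded dual is given by $(V^\vee)_{\bd,n}=(V_{\bd,-n})^*$. If for each $\bd$ we have $V_{\bd,n}=0$ for $n\gg0$, the Poincar\'e series
\[
P(V,x,q)=\sum_{\bd,n}\dim(V_{\bd,n})(-q^{\frac12})^{-n}x^\bd,\qquad x^\bd=\prod_ix_i^{\bd_i},
\]
lies in $R_Q=\bQ((q^{\frac12}))[[x_i\colon i\in Q_0]]$. It is additive in exact sequences and multiplicative in tensor products.

\subsection{Plethystic exponential and DT invariants}

Let $\psi_n$ be the substitution $x_i\mapsto x_i^n$, $q^{\frac12}\mapsto q^{\frac n2}$. The map $\Exp(f)=\exp\sum_{n\ge1}\psi_n(f)/n$ is a bijection from the series in $x$ with constant term $0$ to those with constant term $1$. It turns sums into products, and its inverse is
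\begin{equation}\label{eq:log}
\Exp^{-1}(F)=\sum_{n\ge1}\frac{\mu(n)}n\psi_n(\log F),
\end{equation}
where $\mu$ is the M\"obius function. These formulas make sense with coefficients in any of the rings
\[
\bQ[q^{\pm\frac12}]\subset\bQ(q^{\frac12})\subset\bQ((q^{\frac12})),
\]
and are compatible with the inclusions. They commute with the rescaling $x\mapsto q^{\frac12}x$ of all the variables and, over $\bQ(q^{\frac12})$, with $q^{\frac12}\mapsto q^{-\frac12}$.

We have $P(S(V),x,q)=\Exp(P(V,x,q))$ whenever $V$ has no component of weight zero, as one checks for one-dimensional $V$. By the Poincar\'e--Birkhoff--Witt theorem, a Lie superalgebra $\fg$ concentrated in positive weights and positive homological degrees therefore satisfies
\begin{equation}\label{eq:PBW}
P(U(\fg)^\vee,x,q)=\Exp(P(\fg^\vee,x,q)).
\end{equation}

Put $(q)_n=(1-q)\cdots(1-q^n)$. The motivic generating series of $Q$ and the invariants $\DT_\bd(q)\in\bQ(q^{\frac12})$ are defined by
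\begin{equation}\label{eq:DT}
A_Q(x,q)=\sum_{\bd\in L_+}\frac{(-q^{\frac12})^{-\chi(\bd,\bd)}x^\bd}{\prod_i(q^{-1})_{\bd_i}}
=\Exp\Bigl(\frac1{1-q^{-1}}\sum_{\bd}(-1)^{\chi(\bd,\bd)}\DT_\bd(q)x^\bd\Bigr).
\end{equation}
This is the definition in \cite{DFR} with $q$ replaced by $q^{-1}$ on both sides. We regard rational functions of $q^{\frac12}$ as elements of $\bQ((q^{\frac12}))$, so that \eqref{eq:DT} also holds in $R_Q$.

\subsection{Koszul algebras}

Let $\cA=T(V)/(\cR)$, where $V$ has weight one and is bounded above in homological degree, and $\cR\subset V^{\otimes2}$ is a graded subspace. The algebra $\cA$ is \emph{Koszul} if $\Tor_p^\cA(\bQ,\bQ)$ is concentrated in weight $p$ for every $p$. Let $W$ be the space $V^\vee$ with homological degrees raised by one. We pair $W^{\otimes p}$ with $V^{\otimes p}$ using the sign rule; thus, writing $|\cdot|$ for the homological degree,
\[
\langle b\otimes b',a\otimes a'\rangle=(-1)^{|b'||a|}\langle b,a\rangle\langle b',a'\rangle.
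\]
The \emph{Koszul dual} algebra is $\cA^!=T(W)/(\cR^\perp)$. The next fact is standard \cite[Ch.~2]{PP}; we include the argument to keep track of the gradings.

\begin{lem}\label{lem:numerical}
If $\cA$ is Koszul, then $P(\cA,q^{\frac12}x,q)\,P((\cA^!)^\vee,x,q)=1$.
\end{lem}

\begin{proof}
The groups $\Tor_p=\Tor_p^\cA(\bQ,\bQ)$ are the homology of the bar complex, whose terms are the tensor powers $\cA_+^{\otimes p}$ of the augmentation ideal. Taking Euler characteristics gives
\[
P(\cA,x,q)^{-1}=\sum_p(-1)^pP(\cA_+,x,q)^p=\sum_p(-1)^pP(\Tor_p,x,q).
\]
In weight $p$, the top term of the bar complex is $V^{\otimes p}$. Hence, for a Koszul algebra,
\[
\Tor_p=\bigcap_{r+s=p-2}V^{\otimes r}\otimes\cR\otimes V^{\otimes s}\subset V^{\otimes p}.
\]
Lowering homological degrees by $p$ turns this space into the weight $p$ part of $(\cA^!)^\vee$. So $P((\cA^!)^\vee,x,q)=\sum_p(-q^{\frac12})^pP(\Tor_p,x,q)$, and it remains to replace $x$ by $q^{\frac12}x$ in the first display.
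\end{proof}

\section{Quadratic algebras of symmetric quivers and their cyclic modules}\label{sec:alg}

\begin{definition}
Let $V$ be the space with basis $a_{i,k}$, $i\in Q_0$, $k\ge0$, where $a_{i,k}$ has degree $(\alpha_i,-2k-m_{i,i})$, and let $a_i(z)=\sum_ka_{i,k}z^k$. The algebra $\cA_Q$ of \cite{DFR} is the quotient of $S(V)$ by the coefficients of the series
\begin{equation}\label{eq:rel}
a_i(z)\frac{d^p}{dz^p}a_j(z),\qquad i,j\in Q_0,\quad 0\le p<m_{i,j}.
\end{equation}
For $\bw\in L_+$, let $I_\bw\subset\cA_Q$ be the ideal generated by all $a_{i,k}$ with $k<\bw_i$, and let $N_\bw=\cA_Q/I_\bw$, viewed as a left $\cA_Q$-module. In particular, $N_0=\cA_Q$.
\end{definition}

For $\bd\in L_+$, take variables $z_{i,r}$ with $i\in Q_0$ and $1\le r\le\bd_i$, and order the pairs $(i,r)$ lexicographically. Let $\Lambda_\bd$ be the ring of polynomials that are symmetric in $z_{i,1},\dots,z_{i,\bd_i}$ for each $i$, and put
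\[
F_{\bd,\bw}=\prod_{(i,r)}z_{i,r}^{\bw_i}\prod_{(i,r)<(j,s)}(z_{i,r}-z_{j,s})^{m_{i,j}}.
\]
To $\xi\in S(V)_\bd^\vee$ we assign the polynomial
\[
f_\xi=\xi(\Pi_\bd),\qquad\text{where}\quad \Pi_\bd=\prod_{(i,r)}a_i(z_{i,r})
\]
and the factors are taken in increasing order. The case $\bw=0$ of the following statement is \cite[Prop.~3.4]{DFR}.

\begin{prop}\label{prop:dual}
The map $\xi\mapsto f_\xi$ identifies $(N_\bw)_\bd^\vee\subset S(V)_\bd^\vee$ with $F_{\bd,\bw}\Lambda_\bd$.
\end{prop}

\begin{proof}
The coefficients of $\Pi_\bd$ span $S(V)_\bd$, and the only relations between them come from permuting generators attached to the same vertex. So $\xi\mapsto f_\xi$ identifies $S(V)_\bd^\vee$ with the space of polynomials that are, for each $i$, symmetric in the $z_{i,r}$ if $m_{i,i}$ is even and skew-symmetric in them if $m_{i,i}$ is odd.

The degree $\bd$ part of the ideal generated by \eqref{eq:rel} is spanned by the coefficients of the series
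\[
\frac{\partial^p\Pi_\bd}{\partial z_{j,s}^p}\Big|_{z_{j,s}=z_{i,r}},\qquad (i,r)\ne(j,s),\quad 0\le p<m_{i,j}.
\]
Thus $\xi$ vanishes on it if and only if each $(z_{i,r}-z_{j,s})^{m_{i,j}}$ divides $f_\xi$. Likewise, $\xi$ vanishes on the multiples of all $a_{i,k}$ with $k<\bw_i$ if and only if each $z_{i,r}^{\bw_i}$ divides $f_\xi$. Together these conditions say that $F_{\bd,\bw}$ divides $f_\xi$. Finally, $F_{\bd,\bw}$ has itself the symmetry described above, so $F_{\bd,\bw}\,g$ has that symmetry if and only if $g\in\Lambda_\bd$.
\end{proof}

\begin{cor}\label{cor:series}
We have
\[
P(N_\bw,x,q)=\sum_{\bd\in L_+}\frac{(-q^{\frac12})^{\bd\cdot\bd-\chi(\bd,\bd)}\,q^{\bw\cdot\bd}}{\prod_i(q)_{\bd_i}}\,x^\bd,
\qquad\text{and}\qquad
P(\cA_Q,q^{\frac12}x,q)=A_Q(x,q).
\]
\end{cor}

\begin{proof}
Polynomials of degree $e$ correspond to functionals on the component of homological degree $-2e-\sum_im_{i,i}\bd_i$. We have
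\[
2\deg F_{\bd,\bw}+\sum_im_{i,i}\bd_i=2\,\bw\cdot\bd+\sum_{i,j}m_{i,j}\bd_i\bd_j,
\]
and the Hilbert series of $\Lambda_\bd$ is $1/\prod_i(q)_{\bd_i}$. This gives the first formula. The second follows from the case $\bw=0$, since $1/(q^{-1})_n=(-q^{\frac12})^{n^2}q^{\frac n2}/(q)_n$.
\end{proof}

We come to the statement on which the rest of the paper depends.

\begin{prop}\label{prop:exact}
For all $\bw\in L_+$ and $i\in Q_0$, there is an exact sequence of $\cA_Q$-modules
\begin{equation}\label{eq:exact}
0\longrightarrow N_{\bw+\bbm_i}\longrightarrow N_\bw\longrightarrow N_{\bw+\alpha_i}\longrightarrow0,
\end{equation}
in which the first map is right multiplication by $a_{i,\bw_i}$ and the second is the projection.
\end{prop}

\begin{proof}
The map $\rho\colon\cA_Q\to N_\bw$, $u\mapsto ua_{i,\bw_i}$, has cokernel $N_{\bw+\alpha_i}$ by definition. We have to show that its kernel is $I_{\bw+\bbm_i}$, or equivalently that its transpose has image $N_{\bw+\bbm_i}^\vee\subset\cA_Q^\vee$.

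Let $\bd_i\ge1$ and write $z=z_{i,\bd_i}$. The coefficient of $z^{\bw_i}$ in $\Pi_\bd$ is $\pm\Pi_{\bd-\alpha_i}a_{i,\bw_i}$. So, up to sign, the transpose $(N_\bw)_\bd^\vee\to(\cA_Q)_{\bd-\alpha_i}^\vee$ sends a polynomial to its coefficient of $z^{\bw_i}$. At $z=0$, each factor $(z-z_{j,s})^{m_{i,j}}$ becomes $\pm z_{j,s}^{m_{i,j}}$, and therefore the transpose is
\[
F_{\bd,\bw}\,g\longmapsto\pm F_{\bd-\alpha_i,\,\bw+\bbm_i}\cdot g|_{z=0},\qquad g\in\Lambda_\bd .
\]
The restriction $\Lambda_\bd\to\Lambda_{\bd-\alpha_i}$, $g\mapsto g|_{z=0}$, is onto, because its image contains all elementary symmetric polynomials. Hence the image of the transpose is $F_{\bd-\alpha_i,\,\bw+\bbm_i}\Lambda_{\bd-\alpha_i}$, which is $(N_{\bw+\bbm_i})_{\bd-\alpha_i}^\vee$ by Proposition \ref{prop:dual}.
\end{proof}

\section{The Koszul property and the dual Lie algebra}\label{sec:dual}

\subsection{Koszulness}

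\begin{thm}\label{thm:koszul}
For all $p\ge0$ and $\bw\in L_+$, the space $\Tor_p^{\cA_Q}(\bQ,N_\bw)$ is concentrated in weight $p$. The algebra $\cA_Q$ is Koszul.
\end{thm}

\begin{proof}
We use induction on $p$ and, for fixed $p$, on $|\bw|$. For $p=0$ the space is $\bQ$, in weight $0$. For $p>0$ and $\bw=0$ it vanishes, since $N_0$ is free. For $p>0$, the sequence \eqref{eq:exact} gives an exact sequence
\[
\Tor_p^{\cA_Q}(\bQ,N_\bw)\longrightarrow\Tor_p^{\cA_Q}(\bQ,N_{\bw+\alpha_i})\longrightarrow\Tor_{p-1}^{\cA_Q}(\bQ,N_{\bw+\bbm_i}),
\]
where the first map preserves the weight and the second lowers it by one. By induction, the outer terms are concentrated in weights $p$ and $p-1$ respectively, so the middle term is concentrated in weight $p$.

The union of the ideals $I_\bw$ is the augmentation ideal, so $\bQ=\varinjlim_\bw N_\bw$. As $\Tor$ commutes with filtered colimits, $\Tor_p^{\cA_Q}(\bQ,\bQ)$ is concentrated in weight $p$ as well.
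\end{proof}

\subsection{The description of the Koszul dual Lie algebra}

Let $b_{i,k}\in W$, of degree $(\alpha_i,2k+m_{i,i}+1)$, be the basis dual to $a_{i,k}$. For a polynomial $f=\sum f_{k,l}y^kz^l$, we write
\[
[f]_{i,j}=\sum_{k,l}f_{k,l}[b_{i,k},b_{j,l}].
\]

\begin{prop}\label{prop:Lie}
We have $\cA_Q^!=U(\fg_Q)$, where $\fg_Q$ is the Lie superalgebra with generators $b_{i,k}$ and relations
\begin{equation}\label{eq:Lie}
[f]_{i,j}=0,\qquad i,j\in Q_0,\quad f\in(y-z)^{m_{i,j}}\bQ[y,z].
\end{equation}
\end{prop}

\begin{proof}
We must show that the elements in \eqref{eq:Lie}, expanded as supercommutators in $W^{\otimes2}$, span $\cR^\perp$, the dual of the weight two part of $\cA_Q$. Since $[f(y,z)]_{i,j}=\pm[f(z,y)]_{j,i}$, we may assume $i\le j$. As $b_{i,k}$ and $a_{i,k}$ have opposite parities, the sign rule shows that supercommutators in $W^{\otimes2}$ annihilate supercommutators in $V^{\otimes2}$. So $\xi=[f]_{i,j}$ is a functional on $S(V)_{\alpha_i+\alpha_j}$, and
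\begin{equation}\label{eq:fxi}
f_\xi=\xi(a_i(y)a_j(z))=
\begin{cases}
\pm f(y,z),& i<j,\\
f(y,z)+(-1)^{m_{i,i}}f(z,y),& i=j.
\end{cases}
\end{equation}
In both cases, as $f$ runs over the multiples of $(y-z)^{m_{i,j}}$, the polynomial $f_\xi$ runs over $(y-z)^{m_{i,j}}\Lambda_{\alpha_i+\alpha_j}$. By Proposition \ref{prop:dual}, this space is $(\cA_Q)_{\alpha_i+\alpha_j}^\vee$.
\end{proof}

\begin{rem}
For $i=j$ and $m=m_{i,i}\ge1$, the relations in \cite[Prop.~4.1]{DFR} have the exponent $m-1$ in place of $m$. They span the same space: for $f=(y-z)^{m-1}g$, formula \eqref{eq:fxi} gives $(y-z)^{m-1}(g(y,z)-g(z,y))$, which is divisible by $(y-z)^m$.
\end{rem}

\begin{cor}\label{cor:inverse}
In the ring $R_Q$, we have $A_Q(x,q)=\Exp(-P(\fg_Q^\vee,x,q))$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:koszul}, Lemma \ref{lem:numerical} applies to $\cA_Q$. In view of Corollary \ref{cor:series} and Proposition \ref{prop:Lie}, it reads $A_Q(x,q)P(U(\fg_Q)^\vee,x,q)=1$. Now use \eqref{eq:PBW}.
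\end{proof}

\section{DT invariants and the Lie algebra \texorpdfstring{$\fg_Q$}{gQ}}\label{sec:dt}

\subsection{The Weyl algebra action}

Define even derivations $\tau$ and $\delta$ of the free Lie superalgebra on $W$ by
\[
\tau(b_{i,k})=b_{i,k+1},\qquad\delta(b_{i,k})=k\,b_{i,k-1},
\]
with $\delta(b_{i,0})=0$. Then $\tau[f]_{i,j}=[(y+z)f]_{i,j}$ and $\delta[f]_{i,j}=[(\partial_y+\partial_z)f]_{i,j}$. Since $(\partial_y+\partial_z)(y-z)=0$, both derivations preserve the relations \eqref{eq:Lie} and descend to $\fg_Q$. The derivation $[\delta,\tau]$ fixes every generator, so it acts on $(\fg_Q)_\bd$ as multiplication by $|\bd|$. The operators
\[
t=\tau/|\bd|,\qquad\partial_t=\delta\qquad\text{on }(\fg_Q)_\bd,\quad\bd\ne0,
\]
thus define an action of $\Diff_1$ on $\fg_Q$. They have homological degrees $2$ and $-2$. The space $\Ker(\partial_t)$ is a Lie subalgebra, being the kernel of a derivation.

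\begin{rem}
The formulas $b_{i,k}\mapsto(k+1)b_{i,k+1}$ and $b_{i,k}\mapsto b_{i,k-1}$ printed in \cite[Sec.~5.1]{DFR} are those of $\tau$ and $\delta$ in the basis $b_{i,k}/k!$, and have to be read in that basis. Indeed, for the two-loop quiver, the derivation $b_k\mapsto b_{k-1}$ would send the relation $[b_1,b_1]-[b_0,b_2]$ to the non-zero element $[b_0,b_1]$.
\end{rem}

\begin{prop}\label{prop:free}
The natural map $\bQ[t]\otimes\Ker(\partial_t)\to\fg_Q$ is an isomorphism.
\end{prop}

\begin{proof}
This is the usual Taylor expansion argument. For $u\in\Ker(\partial_t)$ we have $\partial_tt^nu=nt^{n-1}u$. Applying $\partial_t^n$ to a relation $\sum_{k\le n}t^ku_k=0$ with $u_k\in\Ker(\partial_t)$ gives $n!\,u_n=0$, so the map is injective. Since $\fg_Q$ lives in positive homological degrees, each $v\in\fg_Q$ is killed by some power $\partial_t^{n+1}$. Then $u=\partial_t^nv$ lies in $\Ker(\partial_t)$, and $v-t^nu/n!$ is killed by $\partial_t^n$. Surjectivity follows by induction on $n$.
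\end{proof}

\subsection{The formula for the DT invariants and their positivity}

Let us put
\[
\kappa_\bd(q)=\sum_{n\ge0}\dim(\Ker(\partial_t)_{\bd,n})\,q^{\frac12n}\in\bZ_{\ge0}[[q^{\frac12}]].
\]
The following theorem and Proposition \ref{prop:free} together make up the main theorem.

\begin{thm}\label{thm:main}
For each $\bd\in L_+$, the space $\Ker(\partial_t)_\bd$ is finite-dimensional, and
\[
\DT_\bd(q)=q^{-1}\kappa_\bd(q)\in\bZ_{\ge0}[q^{\pm\frac12}].
\]
\end{thm}

\begin{proof}
All elements of $(\fg_Q)_\bd$ have parity $\sum_i(m_{i,i}+1)\bd_i$, which is congruent to $\chi(\bd,\bd)$ modulo $2$ because $Q$ is symmetric. Hence Proposition \ref{prop:free} and Corollary \ref{cor:inverse} give
\begin{equation}\label{eq:kappa}
A_Q(x,q)=\Exp\Bigl(-\frac1{1-q}\sum_\bd(-1)^{\chi(\bd,\bd)}\kappa_\bd(q)x^\bd\Bigr).
\end{equation}
Comparing with \eqref{eq:DT} and using $1-q^{-1}=-q^{-1}(1-q)$, we obtain $\DT_\bd(q)=q^{-1}\kappa_\bd(q)$ in $\bQ((q^{\frac12}))$.

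To see that $\kappa_\bd$ is a polynomial for $\bd\ne0$, consider the series $E_\bw=P(N_\bw,x,q)/P(\cA_Q,x,q)$. By the exact sequence \eqref{eq:exact},
\begin{equation}\label{eq:rec}
E_0=1,\qquad E_{\bw+\alpha_i}=E_\bw-(-q^{\frac12})^{2\bw_i+m_{i,i}}\,x_i\,E_{\bw+\bbm_i}.
\end{equation}
Induction on $|\bd|$ and, for fixed $\bd$, on $|\bw|$ shows that the coefficient of $x^\bd$ in $E_\bw$ lies in $\bZ[q^{\frac12}]$. Take $\bw=(1,\dots,1)$. Corollary \ref{cor:series} gives $E_\bw=A_Q(q^{\frac12}x,q)/A_Q(q^{-\frac12}x,q)$, and so, by \eqref{eq:kappa},
\begin{equation}\label{eq:E}
E_\bw=\Exp\Bigl(\sum_{\bd\ne0}(-1)^{\chi(\bd,\bd)}q^{-\frac12|\bd|}\,\frac{1-q^{|\bd|}}{1-q}\,\kappa_\bd(q)x^\bd\Bigr).
\end{equation}
By \eqref{eq:log}, the series $\Exp^{-1}(E_\bw)$ has coefficients in $\bQ[q^{\pm\frac12}]$. Therefore the product
\[
(1+q+\dots+q^{|\bd|-1})\,\kappa_\bd(q)
\]
has finitely many non-zero terms. The coefficients of $\kappa_\bd$ are non-negative, hence bounded by the corresponding coefficients of this product, and so $\kappa_\bd$ is a polynomial.
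\end{proof}

\begin{rem}
Up to normalization, the ratios $E_\bw$ are the generating series of Poincar\'e polynomials of non-commutative Hilbert schemes \cite{ER}, which enter the argument of \cite{DFR} through \cite{DM}. The recursion \eqref{eq:rec} is all that we need to know about them.
\end{rem}

\begin{example}
For the quiver with one vertex and two loops, $P(N_w,x,q)=\sum_dq^{d^2+wd}x^d/(q)_d$, and \eqref{eq:rec} becomes the Rogers--Ramanujan recursion $E_{w+1}=E_w-q^{w+1}xE_{w+2}$. It gives
\begin{align*}
E_1&=1-qx+(q^2+q^3)x^2-(q^3+2q^4+q^5+q^6)x^3+\cdots\\
&=\Exp\bigl(-qx+q^2(1+q)x^2-q^4(1+q+q^2)x^3+\cdots\bigr).
\end{align*}
From \eqref{eq:E} we read off $\kappa_1=q^{\frac32}$, $\kappa_2=q^3$ and $\kappa_3=q^{\frac{11}2}$. Thus $\Ker(\partial_t)$ is one-dimensional in each of the weights $1,2,3$, in homological degrees $3,6,11$, and $\DT_1=q^{\frac12}$, $\DT_2=q^2$, $\DT_3=q^{\frac92}$.
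\end{example}

\end{document}
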